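\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathscr H^{2s}}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\title[Sharp decay at infinity]{Sharp decay at infinity for fractional parabolic equations with bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<s<1$ and let $u\not\equiv0$ solve $(\partial_t-\Delta)^su=Vu$ in $\R^n\times(-T,0]$ with $V\in L^\infty$. For every set of times $E$ of positive measure we prove that
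\[
\|u\|_{L^2(B_1(x_0)\times E)}\ge e^{-M|x_0|^2\log|x_0|}\quad\text{for large }|x_0|.
\]
We show by an example that the logarithm cannot be removed, even for smooth real potentials. We also prove that the Landis--Oleinik property holds if the decay is assumed on a set of times of positive measure, or uniformly along the times $-1/j$. It fails for every finite set of times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following problem goes back to Landis and Oleinik \cite{LO}.

\medskip
\textbf{Question A:} \emph{Must a bounded solution of $|u_t-\Delta u|\le C(|u|+|\nabla u|)$ in $\R^n\times[-T,0]$ vanish identically if $|u(x,0)|\le Ce^{-|x|^{2+\epsilon}}$ for some $\epsilon>0$?}
\medskip

Escauriaza, Kenig, Ponce and Vega \cite{EKPV} proved that it must. Their proof rests on the lower bound $\|u(\cdot,0)\|_{L^2(B_1(x_0))}\ge e^{-M|x_0|^2\log|x_0|}$ for nontrivial solutions and large $|x_0|$. Later work on local equations includes \cite{EKPV16,ABG,AB2}.

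Banerjee and Ghosh \cite{BGh} took up the question for the nonlocal equation
\begin{equation}\label{eq}
H^su=Vu\quad\text{in }\R^n\times(-T,0],\qquad H=\partial_t-\Delta .
\end{equation}
For $s\in[1/2,1)$ and $V$ bounded in $C^2$, they proved that a solution which is non-degenerate near the origin satisfies
\begin{equation}\label{BGh}
\int_{B_2(x_0)\times(-c,0]}u^2\,dx\,dt>e^{-M|x_0|^2\log|x_0|},\qquad |x_0|\ge M .
\end{equation}
They deduced that $u\equiv0$ if the average of $u^2$ over $(-c,0)$ decays like $e^{-|x|^{2+\epsilon}}$. To our knowledge this is the best result available for \eqref{eq}. It leaves open whether the restrictions on $s$ and $V$ are needed, whether the logarithm is needed, and whether the time average can be replaced by a single time, as in Question A. We answer all three questions.

\subsection{Statement of the main results}
Throughout, $0<s<1$ and $n\ge1$. A \emph{solution} is a complex-valued $u\in\HH=\operatorname{Dom}(H^s)$ such that
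\[
|H^su|\le K|u|\quad\text{a.e. in }\R^n\times(-T,0).
\]
Equivalently, \eqref{eq} holds with a complex potential such that $\|V\|_{L^\infty}\le K$. A solution is \emph{nontrivial} if it does not vanish identically in this slab. Solutions belong to $C((-T,0];L^2(\R^n))$ by Lemma \ref{rep}, so their time slices are well defined.

\begin{theorem}\label{main}
Let $u$ be a nontrivial solution, and choose $\theta>0$ with
\begin{equation}\label{nondeg}
\|u\|_{L^2(B_{1/\theta}\times(-T,0))}\ge\theta\|u\|_{\HH}.
\end{equation}
Let $E\subset(-T,0]$ have positive measure and put $L=T+\operatorname{ess\,sup}E$. There are $M=M(T,E)$ and $R_0=R_0(n,s,K,T,E,\theta)$ such that
\begin{equation}\label{lower}
\|u\|_{L^2(B_\rho(x_0)\times E)}\ge\Big(\frac{\rho}{M|x_0|}\Big)^{|x_0|^2/L}\|u\|_{\HH}
\qquad\text{for }|x_0|\ge R_0,\quad 0<\rho\le|x_0| .
\end{equation}
\end{theorem}

The choice $E=(-c,0]$, $\rho=2$ gives \eqref{BGh} for all $s\in(0,1)$ and all bounded $V$. The coefficient of $|x_0|^2\log|x_0|$ is now independent of $u$, $V$, $s$ and $n$. When $\rho$ is comparable to $|x_0|$, the bound is Gaussian. For fixed $\rho$ the rate is optimal, even for the potentials allowed in \cite{BGh}.

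\begin{theorem}\label{sharp}
There is $\gamma=\gamma(s)>0$ with the following property. For all $n\ge1$ and $T>0$ there exist a real $V\in C^\infty(\R^n\times[-T,0])$, bounded with all its derivatives, a real nontrivial solution $u$ of \eqref{eq}, and points $x_j$ with $|x_j|\to\infty$, such that
\[
|u|\le\exp\Big(-\frac{\gamma}{T}|x_j|^2\log|x_j|\Big)\quad\text{in }B_{|x_j|^{1/3}}(x_j)\times[-T,0].
\]
\end{theorem}

The next two results concern Question A.

\begin{corollary}\label{LOcor}
Let $u$ be a solution and $E\subset(-T,0]$. Each of the following conditions implies that $u\equiv0$ in $\R^n\times(-\infty,0]$.
\begin{enumerate}[\rm(i)]
\item $E$ has positive measure and $e^{a|x|^2}u(\cdot,t)\in L^2(\R^n)$ for every $t\in E$, where $a\ge a_0(T,E)$. For $E=(-c,0]$ one can take $a_0=CT^{-1}\log(eT/c)$ with an absolute constant $C$.
\item $\inf E>-T$, $E$ has positive upper box dimension, and $|u(x,t)|\le Ce^{-|x|^{2+\epsilon}}$ on $\R^n\times E$ for some $\epsilon>0$. An example of such a set is $\{-1/j:j>1/T\}$.
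\item $E$ has an accumulation point in $(-T,0]$, and $u(\cdot,t)=0$ for $t\in E$.
\end{enumerate}
\end{corollary}

\begin{proposition}\label{finite}
Let $E\subset(-T,0]$ be finite and $0<a<1/(4T)$. There is a nontrivial solution of \eqref{eq} with $V=0$ such that $u(\cdot,t)=0$ for $t\in E$ and $|u|\le Ce^{-a|x|^2}$ in $\R^n\times(-T,0]$.
\end{proposition}

So the literal analogue of Question A has a negative answer for \eqref{eq}, and the Gaussian rate in (i) is the right one. We do not determine the best value of $a_0$, nor the best constant in the exponent of \eqref{lower}.

\subsection{Key ideas in the proofs}
The proof in \cite{BGh} uses a Carleman estimate for the extension problem, and this is the source of its restrictions on $s$ and $V$. We work with the fundamental solution instead.

\emph{Step 1:} We expand $u$ in Hermite polynomials centered at $x_0$. Each coefficient is a fractional integral in time. We subtract a Lagrange interpolation polynomial at $m$ times and write the remainder as a contour integral. Its bound is uniform in $m$, in the nodes and in the Hermite index (Lemma \ref{interp}).

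\emph{Step 2:} An additional convex weight absorbs any bounded potential. As a result, smallness propagates from $m$ time slices almost as it would for a holomorphic function of $t$ (Proposition \ref{prop}). Theorem \ref{main} follows by taking $m\approx|x_0|^2$ nodes in $E$.

\emph{Step 3:} For Theorem \ref{sharp} we place a small source near $x_j$. It cancels the Gaussian tail of the solution at $x_j$ to order about $|x_j|^2$, at all times. We then add a free solution which vanishes at $x_j$ to the same order and dominates this source. The source thereby becomes a term $Vu$.

Several ingredients are classical. The Gaussian norms and Hermite expansions come from \cite{Po,Es,EV}, and Stan \cite{St} proved Carleman inequalities for fractional heat operators in these norms. Subtracting a Taylor polynomial from the fundamental solution is the method of Sawyer \cite{Sa} and Jerison and Kenig \cite{JK}. It was applied to $(-\Delta)^s$ by Seo \cite{Se} and Prasad \cite{Pr}. Step 1 is a multi-point version of that method. The choice of a parameter of size $|x_0|^2$ follows \cite{EKPV,BGh}, and hiding an error under a dominant solution is Meshkov's idea \cite{Me}. For other unique continuation results for $H^s$ see \cite{BG,LLR,ABDG,AB}, and for the elliptic problem at infinity see \cite{RW}.

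Section \ref{s:pre} collects basic facts about solutions. Section \ref{s:key} contains the propagation estimate and the building blocks of the example. The results above are proved in Section \ref{s:main}.

\section{Preliminaries}\label{s:pre}

We write $u(t)=u(\cdot,t)$, and $\|\cdot\|$ is the norm of $L^2(\R^n)$. Let $G(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ and $P_t\varphi=G(\cdot,t)*\varphi$. The operator $H^s$ is the Fourier multiplier with symbol $(4\pi^2|\xi|^2+2\pi i\sigma)^s$. Its domain $\HH\subset L^2(\R^{n+1})$ has the norm $\|u\|_{L^2}+\|H^su\|_{L^2}$. For Schwartz functions (see \cite{Sam,BG}),
\[
H^su(t)=\frac{s}{\Gamma(1-s)}\int_0^\infty\big(u(t)-P_\tau u(t-\tau)\big)\frac{d\tau}{\tau^{1+s}} .
\]
Let $\chi=\chi(t)$ be smooth with bounded derivatives of all orders, including order zero. Then
\begin{equation}\label{comm}
H^s(\chi u)(t)=\chi(t)H^su(t)+\frac{s}{\Gamma(1-s)}\int_0^\infty\big(\chi(t)-\chi(t-\tau)\big)P_\tau u(t-\tau)\frac{d\tau}{\tau^{1+s}} .
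\end{equation}
The last operator is bounded on $L^2(\R^{n+1})$. Hence $\chi\HH\subset\HH$, and \eqref{comm} holds on $\HH$ by density.

We say that a function has \emph{bounded past} if it vanishes for all sufficiently negative $t$. For such functions put
\[
\I f(t)=\frac1{\Gamma(s)}\int_{-\infty}^t(t-\tau)^{s-1}P_{t-\tau}f(\tau)\,d\tau,\qquad
I^s\phi(t)=\frac1{\Gamma(s)}\int_{-\infty}^t(t-\tau)^{s-1}\phi(\tau)\,d\tau .
\]
After a Fourier transform in $x$, the operators $H^s$ and $\I$ become the Riemann--Liouville derivative and integral, conjugated by $e^{4\pi^2|\xi|^2t}$. So they are causal, and they are mutually inverse on functions with bounded past. We use this in two ways.
\begin{itemize}
\item[(A)] If $u\in\HH$ has bounded past, then $u=\I H^su$.
\item[(B)] Let $f\in L^2(\R^{n+1})$ have bounded past. Let $\chi(t)$ be smooth, equal to $1$ for $t\le b$ and to $0$ for $t\ge b+1$. Then $\chi\I f\in\HH$, and $H^s(\chi\I f)=f$ for $t<b$.
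\end{itemize}
For the membership in (B), note that $e^{-t}\I f=(H+1)^{-s}(e^{-t}f)\in\HH$, and multiply by $\chi e^t$.

\begin{lemma}\label{rep}
Let $u$ be a solution with $\|u\|_{\HH}\le1$. Then $u\in C((-T,0];L^2(\R^n))$ and $\|u(t)\|\le C(T+t)^{-1/2}$. Moreover, for each $\eps\in(0,1]$ there is $f^\eps$ with bounded past such that
\[
\|f^\eps\|_{L^2(\R^{n+1})}\le C,\qquad u=\I f^\eps\ \text{ on }(-T,0],\qquad \|f^\eps(t)-H^su(t)\|\le\eps\ \text{ for a.e. }t>-T .
\]
Here $C=C(s,K,T)$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi$ equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. Put $f^\eps=H^s(\chi(t/\ell)u)$ with $\ell\ge2T$. The integral in \eqref{comm} has $L^2$ norm at most $C\ell^{-s}$. For $t>-T$ its integrand vanishes when $\tau<\ell/2$, so Cauchy--Schwarz gives $\|f^\eps(t)-H^su(t)\|\le C\ell^{-s-1/2}$. For large $\ell$ the three properties follow from (A), at first for a.e. $t$.

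Take $\eps=1$ and let $\phi(t)=\|u(t)\|\mathbf 1_{(-T,0)}(t)$. Applying Cauchy--Schwarz to the part $\tau<-T$ of $\I f^1$, we get $\phi\le C(T+t)^{-1/2}+KI^s\phi$ on $(-T,0)$. We iterate this inequality. Since $K^jI^{js}\phi\to0$ in $L^1(-T,0)$,
\[
\phi(t)\le C\sum_{j\ge0}\frac{K^j\Gamma(1/2)}{\Gamma(js+1/2)}(T+t)^{js-1/2}\le C(T+t)^{-1/2}.
\]
Thus each $\|f^\eps(t)\|$ is locally bounded on $(-T,0]$, and $\I f^\eps$ is continuous there with values in $L^2$.
\end{proof}

The next lemma is a simple case of the antilocality of $H^s$; compare \cite{LLR}.

\begin{lemma}\label{ucp}
If a solution vanishes on $\R^n\times J$ for an open interval $J\subset(-T,0)$, then it vanishes for all $t\le0$.
\end{lemma}

\begin{proof}
Let $t'=\inf J$. We have $H^su=0$ on $\R^n\times J$. Apply \eqref{comm} with $\chi\in C_0^\infty(J)$ and take the Fourier transform in $x$. For a.e. $\xi$ we obtain
\[
\int_{-\infty}^{t'}(t-\tau)^{-1-s}e^{4\pi^2|\xi|^2\tau}\hat u(\xi,\tau)\,d\tau=0\qquad\text{for all }t\in J .
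\]
Differentiate repeatedly at a fixed $t\in J$, and use $1/(t-\tau)$ as the variable of integration. We find an integrable function on a bounded interval all of whose moments vanish. Hence $u=0$ for $t<t'$. By (A), the function $\phi$ from the previous proof now satisfies $\phi\le KI^s\phi$, so $\phi=0$.
\end{proof}

\begin{lemma}\label{compact}
For each open interval $J\subset(-T,0)$ there are $A,\theta'>0$, depending only on $n,s,K,T,J,\theta$, such that every solution satisfying \eqref{nondeg} obeys $\|u\|_{L^2(B_A\times J)}\ge\theta'\|u\|_{\HH}$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_j$ of norm $1$ which satisfy \eqref{nondeg} and $\|u_j\|_{L^2(B_j\times J)}\le1/j$. The space $\HH$ embeds in the Sobolev space $W^{s,2}(\R^{n+1})$. So a subsequence converges to some $u$, weakly in $\HH$ and strongly in $L^2_{\rm loc}$. For test functions $\varphi$ supported in the slab, the inequality $|\int\varphi H^su_j|\le K\int|\varphi||u_j|$ passes to the limit. Thus $u$ is a nontrivial solution vanishing on $\R^n\times J$, contrary to Lemma \ref{ucp}.
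\end{proof}

\section{The key lemmas}\label{s:key}

\subsection{Interpolation in time}
For $t>0$ let
\[
\|\varphi\|_t^2=\int_{\R^n}|\varphi(x)|^2G(x,t)\,dx .
\]
Given nodes $0<t_1<\dots<t_m$, put $p(z)=\prod_{j}(z-t_j)$. We also write $\omega(t,\tau)=|t-\tau|^{s-1}+\tau^{s-1}$. In the next lemma time runs backward.

\begin{lemma}[Interpolation inequality]\label{interp}
Let $g\in L^2(\R^n\times(0,\infty))$ vanish for large times, and let
\begin{equation}\label{vg}
v(t)=\frac1{\Gamma(s)}\int_t^\infty(\tau-t)^{s-1}P_{\tau-t}g(\tau)\,d\tau .
\end{equation}
Let $t>t_1$ with $p(t)\ne0$, and assume that $\|g(\cdot)\|$ is bounded near $t,t_1,\dots,t_m$. Then for every $\beta\ge0$,
\begin{equation}\label{int}
\frac{t^\beta\|v(t)\|_t}{|p(t)|}\le\frac{t}{t_1}\sum_{j=1}^m\frac{t_j^\beta\|v(t_j)\|_{t_j}}{|p'(t_j)||t-t_j|}
+C_s\int_{t_1}^\infty\omega(t,\tau)\frac{\tau^\beta\|g(\tau)\|_\tau}{|p(\tau)|}\,d\tau ,
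\end{equation}
where $C_s$ depends only on $s$.
\end{lemma}

\begin{proof}
For a multi-index $\alpha$ let $v_\alpha(t)=\int v(x,t)\partial_x^\alpha G(x,t)\,dx$, and define $g_\alpha$ in the same way. Parseval's identity for Hermite polynomials and the identity $P_{\tau-t}\partial^\alpha G(\cdot,t)=\partial^\alpha G(\cdot,\tau)$ give
\begin{equation}\label{herm}
\|v(t)\|_t^2=\sum_\alpha\frac{(2t)^{|\alpha|}}{\alpha!}|v_\alpha(t)|^2,\qquad
v_\alpha(t)=\frac1{\Gamma(s)}\int_t^\infty(\tau-t)^{s-1}g_\alpha(\tau)\,d\tau .
\end{equation}
Write $\beta+|\alpha|/2=q+\vartheta$ with an integer $q\ge0$ and $0\le\vartheta<1$. For $\tau\notin\{t,t_1,\dots,t_m\}$ the residue theorem yields
\[
\mathcal K(\tau):=\frac{t^q(\tau-t)_+^{s-1}}{p(t)}-\sum_{j=1}^m\frac{t_j^q(\tau-t_j)_+^{s-1}}{p'(t_j)(t-t_j)}
=\frac1{2\pi i}\int_{|z|=\tau}\frac{z^q(\tau-z)^{s-1}}{p(z)(z-t)}\,dz .
\]
The singularity at $z=\tau$ is integrable, so this follows from the same formula on slightly smaller circles. Note that $\mathcal K(\tau)=0$ for $\tau<t_1$.

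The nodes are positive, so $|p(z)|\ge|p(\tau)|$ on the circle $|z|=\tau$. On this circle we also have $|z-t|\ge|\tau-t|$, and therefore $3|z-t|\ge|z-\tau|+|\tau-t|$. Hence
\[
|\mathcal K(\tau)|\le\frac{C_s\tau^q}{|p(\tau)|}\int_0^{\pi\tau}\frac{y^{s-1}\,dy}{y+|t-\tau|}
\le\frac{C_s\tau^q}{|p(\tau)|}\min\Big\{|t-\tau|^{s-1},\frac{\tau^s}{|t-\tau|}\Big\}.
\]
We use the first entry of the minimum when $t\le2\tau$ and the second when $t>2\tau$. This gives
\[
t^\vartheta|\mathcal K(\tau)|\le C_s\,\omega(t,\tau)\frac{\tau^{q+\vartheta}}{|p(\tau)|}.
\]
Now integrate $t^\vartheta\mathcal K$ against $g_\alpha/\Gamma(s)$ and use $(t/t_j)^\vartheta\le t/t_1$. We obtain \eqref{int} with $\|v(t)\|_t$ replaced by $t^{|\alpha|/2}|v_\alpha(t)|$, and likewise for $v(t_j)$ and $g(\tau)$. The constant does not depend on $\alpha$, so \eqref{herm} and Minkowski's inequality finish the proof.
\end{proof}

For the rest of this subsection $T=1$, $\eta=10^{-3}$, and $u$ is a solution with $\|u\|_{\HH}\le1$. Given $x_0\in\R^n$ and $t_0\in(-\eta,0]$, we put
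\[
N(t)=\|u(x_0+\cdot\,,t_0-t)\|_t .
\]

\begin{proposition}[Propagation of smallness]\label{prop}
There are $C$ and $m_0$, depending only on $n,s,K$, with the following property. Let $m\ge m_0$, let $0<t_1<\dots<t_m\le\eta$, and put $D=\min_j|p'(t_j)|$. If $0<\eps\le1/2$ and $N(t_j)\le\eps$ for all $j$, then
\begin{equation}\label{pos}
\int_{0.35}^{0.37}N(t)\,dt\le Ce^{-0.99m}+\frac{Cm^2}{t_1^{n+2}D}\,\eps\log\frac1\eps .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Removing the source near the nodes.}
Let $S=1-2\eta$. With $f^\eps$ as in Lemma \ref{rep}, put
\[
v(x,t)=u(x_0+x,t_0-t),\qquad g(x,t)=f^\eps(x_0+x,t_0-t).
\]
On $(0,S)$ formula \eqref{vg} holds and $\|v(t)\|+\|g(t)\|\le C$. For $t\ge t_1$ we have $\|\varphi\|_t\le t_1^{-n/4}\|\varphi\|$.

Let $\delta=t_1\eps^{1/s}$. Let $B$ be the set of points of $(t_1,S)$ within distance $\delta$ of a node, and let $\Sigma=(t_1,S)\setminus B$. Split $g=g^0+g^1$ with $g^0=g\mathbf 1_B$, and split $v=v^0+v^1$ accordingly by \eqref{vg}. Then $\|v^0(t)\|\le C|B|^s\le Cm\eps$. With $\eps_1=mt_1^{-n/4}\eps$, it follows that
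\begin{equation}\label{small}
\|v^1(t_j)\|_{t_j}\le C\eps_1,\qquad \|g^1(\tau)\|_\tau\le K\|v^1(\tau)\|_\tau+C\eps_1\quad\text{for a.e. }\tau\in\Sigma .
\end{equation}

\textbf{Step 2: The convex weight.}
Let $\Lambda\ge1$. For $0<t,\tau\le1$ we have
\[
\tau-t-t\log\frac\tau t=\int_t^\tau\frac{y-t}{y}\,dy\ge\frac{(t-\tau)^2}2 .
\]
Therefore
\begin{equation}\label{convex}
(e\tau/t)^{\Lambda t}\le e^{\Lambda\tau}e^{-\Lambda(t-\tau)^2/2}.
\end{equation}
Either $t\ge\tau/2$ or $|t-\tau|\ge\tau/2$, so $t^{s-1}\omega(t,\tau)\le3\tau^{s-1}(t^{s-1}+|t-\tau|^{s-1})$. Splitting the resulting integrals at distance $\Lambda^{-1/2}$ from their singular points, we find
\begin{equation}\label{schur}
\int_0^1t^{s-1}\omega(t,\tau)e^{-\Lambda(t-\tau)^2/2}\,dt\le C_s\Lambda^{-s/2}\tau^{s-1}.
\end{equation}

\textbf{Step 3: Absorption.}
Consider the finite quantities
\[
X=\int_\Sigma t^{s-1}e^{\Lambda t}\frac{\|v^1(t)\|_t}{|p(t)|}\,dt,\qquad
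Y=\sum_{j=1}^m\int_\Sigma\frac{dt}{|p'(t_j)||t-t_j|}\le\frac{2m}{D}\log\frac1\delta .
\]
For $t\in\Sigma$ apply Lemma \ref{interp} to $v^1$ with $\beta=\Lambda t$. Multiply by $t^{s-1}(e/t)^{\Lambda t}$ and integrate over $\Sigma$. The left side becomes $X$. There are three contributions on the right.

By \eqref{small} and \eqref{convex}, the nodes contribute at most $Ce^\Lambda\eps_1Y/t_1$.

Partial fractions give $\int_\Sigma|p|^{-1}\le Y$. So by \eqref{small}--\eqref{schur}, the times $\tau\in\Sigma$ contribute at most
\[
C_sK\Lambda^{-s/2}X+Ce^\Lambda\eps_1Y/t_1 .
\]
We fix $\Lambda=\Lambda(s,K)$ so that the first term is at most $X/2$.

Finally, for $t<S\le\tau$ we have $(e\tau/t)^{\Lambda t}\le e^\Lambda(\tau/S)^\Lambda$ and $|p(\tau)|\ge p(S)(\tau/S)^m$. For such $\tau$ also $\int_0^St^{s-1}\omega(t,\tau)\,dt\le C$. If $m\ge\Lambda+1$, the times $\tau\ge S$ thus contribute at most
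\[
\frac{C}{p(S)}\int_S^\infty\frac{\|g(\tau)\|}{\tau}\,d\tau\le\frac{C}{0.997^m}.
\]

Altogether, $X\le C(0.997)^{-m}+C\eps_1Y/t_1$. On the interval $(0.35,0.37)\subset\Sigma$ we have $|p|\le0.37^m$. Hence the left side of \eqref{pos} is at most $0.37^mX+C\eps_1$. The result follows because $0.37/0.997<e^{-0.99}$, $D\le1$ and $\log(1/\delta)\le Ct_1^{-1}\log(1/\eps)$.
\end{proof}

We now add the non-degeneracy assumption
\begin{equation}\label{norm}
T=1,\qquad\|u\|_{\HH}\le1,\qquad\|u\|_{L^2(B_A\times(-0.37,-0.36))}\ge\theta'>0 .
\end{equation}

\begin{lemma}\label{nodes}
Assume \eqref{norm}. Let $R=|x_0|\ge R_0(n,s,K,A,\theta')$, $m=\lceil0.4R^2\rceil$ and $t_0\in(-\eta,0]$. Suppose that $t_1\ge d>0$, $t_{j+1}-t_j\ge d$ for $j<m$, and $t_m\le\eta$. Then
\[
\max_{1\le j\le m}N(t_j)>(md/20)^{0.45R^2}.
\]
\end{lemma}

\begin{proof}
The time interval in \eqref{norm} corresponds to values $t\in(0.359,0.37)$, where $\|u(t_0-t)\|\le C$. So for large $R$,
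\[
\int_{0.35}^{0.37}N(t)\,dt\ge c\,\theta'^2\exp\Big(-\frac{(R+A)^2}{8\cdot0.359}\Big)\ge e^{-0.35R^2}.
\]
Put $\nu=md\le\eta$. Since $(m-1)!\ge(m/e)^{m-1}$,
\[
|p'(t_j)|\ge d^{m-1}(j-1)!\,(m-j)!\ge(d/2)^{m-1}(m-1)!\ge(\nu/6)^{m-1}.
\]
Suppose that $N(t_j)\le\eps:=(\nu/20)^{0.45R^2}$ for all $j$. For large $R$,
\[
\eps\log(1/\eps)\le C\eps^{0.95}\le C(\nu/20)^{m+n+1}.
\]
As $t_1\ge\nu/m$, the right side of \eqref{pos} is then at most $Ce^{-0.99m}+Cm^{n+4}(0.3)^m\le Ce^{-0.39R^2}$. This is a contradiction for large $R$.
\end{proof}

\subsection{Building blocks for the example}
In this subsection $n=1$, $k\ge2$ is an even integer, $r=\sqrt k$, and $C$ depends only on $s$. We fix $\phi\in C_0^\infty(1,2)$ with
\begin{equation}\label{ehr}
\phi\ge0,\qquad\int\phi=1,\qquad|\phi^{(i)}|\le C(Ck)^i\quad\text{for }i\le2k .
\end{equation}
Such a function is obtained by convolving a fixed bump function with $2k$ normalized indicators of intervals of length $1/(8k)$. For $\lambda>0$ put
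\[
\Theta_\lambda(\zeta)=\frac1{\Gamma(s)}\int_0^\infty\sigma^{s-1}G(\zeta-2\lambda\sigma,\sigma)\,d\sigma .
\]
The first lemma is an instance of the Appell transformation.

\begin{lemma}\label{appell}
For $\Psi\in C_0^\infty(\R)$ and $t>0$,
\[
\I\big[t_+^{-1-s}G(x+2\lambda,t)\Psi(x/t)\big]=t^{s-1}G(x+2\lambda,t)\,(\Theta_\lambda*\Psi)(x/t).
\]
\end{lemma}

\begin{proof}
For $0<\tau<t$ let $\sigma=1/\tau-1/t$. Completing the square and substituting $z=\tau\zeta$ gives
\[
\int G(x-z,t-\tau)G(z+2\lambda,\tau)\Psi\Big(\frac z\tau\Big)dz=G(x+2\lambda,t)\int G\Big(\frac xt-\zeta-2\lambda\sigma,\sigma\Big)\Psi(\zeta)\,d\zeta .
\]
Now integrate, using $(t-\tau)^{s-1}\tau^{-1-s}|d\tau|=t^{s-1}\sigma^{s-1}|d\sigma|$.
\end{proof}

\begin{lemma}[Cancellation of a Gaussian tail]\label{profile}
For $\lambda\ge r$ there is a real $\Psi_\lambda\in C_0^\infty(-2r,-r)$, depending continuously on $\lambda$, such that $F_\lambda=1+\Theta_\lambda*\Psi_\lambda$ satisfies
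\begin{equation}\label{Fbound}
|\Psi_\lambda^{(i)}(\xi)|+|F_\lambda^{(i)}(\xi)|\le C^k\lambda^2r^i(|\xi|/r)^{k-i}\qquad\text{for }\xi\in\R,\quad0\le i\le k .
\end{equation}
\end{lemma}

\begin{proof}
We use the identities
\[
G(\zeta-2\lambda\sigma,\sigma)=e^{\lambda\zeta-\lambda^2\sigma}G(\zeta,\sigma),\qquad
\int_0^\infty e^{-\ell^2\sigma}G(\zeta,\sigma)\,d\sigma=\frac{e^{-\ell|\zeta|}}{2\ell}\quad(\ell>0).
\]
They show that $\int_0^\infty G(\zeta-2\lambda\sigma,\sigma)\,d\sigma\le1/(2\lambda)$. Splitting the definition of $\Theta_\lambda$ at $\sigma=1$, we see that
\begin{equation}\label{theta1}
\int_J\Theta_\lambda\le\frac1{\Gamma(s)}\Big(\frac1s+\frac r{2\lambda}\Big)\le C\qquad\text{for every interval $J$ of length $r$.}
\end{equation}
Next insert $\sigma^{s-1}=\Gamma(1-s)^{-1}\int_0^\infty y^{-s}e^{-y\sigma}dy$ and substitute $\lambda^2+y=(\lambda+q)^2$. This gives
\begin{equation}\label{theta2}
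\Theta_\lambda(\zeta)=\frac{\sin\pi s}{\pi}\int_0^\infty e^{-q\zeta}\big(q(q+2\lambda)\big)^{-s}dq\qquad\text{for }\zeta>0 .
\end{equation}

Let $\psi(\zeta)=r^{-1}\phi(-\zeta/r)$, and consider the positive measure
\[
d\mu(q)=\frac{\sin\pi s}{\pi}\Big(\int\psi(\zeta)e^{q\zeta}d\zeta\Big)\big(q(q+2\lambda)\big)^{-s}dq\qquad\text{on }(0,\infty).
\]
Its moments are finite. There is a unique real polynomial $Q$ of degree less than $k$ such that $\int Q\tilde Q\,d\mu=-\tilde Q(0)$ for all polynomials $\tilde Q$ of degree less than $k$. It depends continuously on $\lambda$. We set $\Psi_\lambda=Q(-\partial_\zeta)\psi$. By \eqref{theta2},
\[
F_\lambda(\xi)=1+\int_0^\infty e^{-q\xi}Q(q)\,d\mu(q)\qquad\text{for }\xi>-r .
\]
Consequently $F_\lambda^{(i)}(0)=0$ for all $i<k$.

Write $Q=\sum_lQ_lq^l$ and $|Q|_*=\sum_l|Q_l|r^l$. The coefficients of the $l$-th shifted Legendre polynomial on $[0,1]$ have absolute sum at most $8^l$. Expanding in these polynomials gives $|Q|_*^2\le C^kr^{-1}\int_0^rQ^2dq$. On $(0,r)$ the density of $\mu$ is at least $C^{-1}e^{-2k}\lambda^{-2}$. Therefore
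\[
|Q|_*^2\le C^k\lambda^2\int Q^2d\mu=-C^k\lambda^2Q(0)\le C^k\lambda^2|Q|_*,
\]
that is, $|Q|_*\le C^k\lambda^2$. By \eqref{ehr}, $|\psi^{(i)}|\le C(Cr)^i$ for $i\le2k$. Together with \eqref{theta1}, this yields
\[
|\Psi_\lambda^{(k)}|+|F_\lambda^{(k)}|\le C^k\lambda^2r^k\quad\text{on }\R .
\]
Both functions vanish to order $k$ at $0$. So \eqref{Fbound} follows from Taylor's formula and $k^{k-i}/(k-i)!\le e^k$.
\end{proof}

\begin{lemma}[A dominant free solution]\label{barrier}
Let $b(t)=\int\phi(\tau)(t-\tau)^{s-1-k}d\tau$. There is a real Schwartz function $h_k$, supported in $\R\times[1,2]$, such that $\|h_k\|_{L^2}\le C^k$ and
\[
\I h_k(x,t)=(x/r)^kG(x,t)\,b(t)\qquad\text{for }3\le t\le4 .
\]
For these $t$ one has $3^{-k-1}\le b\le1$ and $|b^{(i)}|\le(k+i)^ib$.
\end{lemma}

\begin{proof}
The bounds on $b$ hold because $1\le t-\tau\le3$. Comparing powers of $\lambda$ in the identity $e^{\lambda x}G(x,t)=e^{\lambda^2t}G(x-2\lambda t,t)$ gives
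\[
x^kG=\sum_{i=0}^{k/2}c_i\,t^{k-i}\partial_x^{k-2i}G,\qquad c_i=\frac{2^{k-2i}\,k!}{i!\,(k-2i)!}\le6^kr^{2i}.
\]
Let $(a)_q=a(a+1)\cdots(a+q-1)$, so that $\partial_\tau^q(t-\tau)^{s-1}=(1-s)_q(t-\tau)^{s-1-q}$. For $l\le k$, expand $t^l=((t-\tau)+\tau)^l$ and integrate by parts. For $t\ge3$ we get $t^lb(t)=I^s\phi_l(t)$, where
\[
\phi_l(\tau)=\Gamma(s)\sum_{j=0}^l\binom lj\frac{(-1)^{k-j}}{(1-s)_{k-j}}\,\partial_\tau^{k-j}\big(\tau^{l-j}\phi(\tau)\big).
\]
By \eqref{ehr} and $k^q/(1-s)_q\le Cke^k$, we have $|\phi_l|\le C^k$. Put
\[
h_k=r^{-k}\sum_ic_i\,\phi_{k-i}(t)\,\partial_x^{k-2i}G(x,t).
\]
The formula for $\I h_k$ follows from $\I(\phi_l\,\partial_x^qG)=(I^s\phi_l)\,\partial_x^qG$. The $L^2$ bound follows from $\|\partial_x^qG(\cdot,t)\|\le Cr^q$, which holds for $q\le k$ and $t\ge1$ by Plancherel's theorem.
\end{proof}

\section{Proof of the main results}\label{s:main}

\subsection{The lower bound and the Landis--Oleinik property}
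We begin with a normalization. Let $u$ be a nontrivial solution satisfying \eqref{nondeg}, and let $t^*\in(-T,0]$ and $L=T+t^*$. The function $u(\sqrt Lx,t^*+Lt)$ is a solution with $T=1$ and constant $L^sK$. By Lemma \ref{compact}, a multiple of it satisfies \eqref{norm}, with $A$ and $\theta'$ depending only on $n,s,K,T,t^*,\theta$. We call this \emph{normalizing at $t^*$}. As before, $R=|x_0|$.

\begin{lemma}\label{meas}
Assume \eqref{norm}, and let $R\ge R_0(n,s,K,A,\theta')$. If $E_0\subset(-\eta,0]$ has measure at least $\kappa>0$ and $0<r\le\eta$, then there is $t\in E_0$ with
\begin{equation}\label{gauss}
\big\|e^{-|x-x_0|^2/8r}u(t)\big\|\ge(\kappa r)^{0.46R^2}.
\end{equation}
\end{lemma}

\begin{proof}
Divide $(-\eta,0]$ into at most $2\eta/r$ intervals of length at most $r$. One of them, with right endpoint $t_0$, meets $E_0$ in measure at least $500\kappa r$. Let $m=\lceil0.4R^2\rceil$ and $d=20\kappa r/m$. Since $2md<500\kappa r$, we can choose one after another $m$ points $t_0-t_j\in E_0$ with $d\le t_j\le r$ and mutual distances at least $d$. Lemma \ref{nodes} gives $N(t_j)>(\kappa r)^{0.45R^2}$ for some $j$. Now $G(x,t_j)\le d^{-n/2}e^{-|x|^2/4r}$. Since $\kappa r\le10^{-6}$, we also have $d^{-n/4}\le(\kappa r)^{-0.01R^2}$ for $R\ge R_0(n)$.
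\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Normalize at $\operatorname{ess\,sup}E$. This leaves $\rho/|x_0|$ and $|x_0|^2/L$ unchanged. Put $\kappa=\frac12|E\cap(-\eta,0]|>0$ and $\sigma=\rho/R\le1$. Let $r=r_0\sigma^{2.1}$, where $r_0=r_0(\kappa)\le\eta$ is so small that
\[
\frac{\sigma^{-0.1}}{8r_0}\ge\log\frac1{\kappa r_0\sigma^{2.1}}\qquad\text{for all }\sigma\in(0,1].
\]
For $t\in(-\eta,0]$, the exterior of $B_\rho(x_0)$ contributes at most $Ce^{-\rho^2/8r}\le C(\kappa r)^{R^2}$ to the left side of \eqref{gauss}. So for large $R$, inequality \eqref{gauss} implies
\[
\|u(t)\|_{L^2(B_\rho(x_0))}\ge\tfrac12(\kappa r)^{0.46R^2}\ge\tfrac12(\kappa r_0\sigma)^{0.97R^2}.
\]
By Lemma \ref{meas}, the set of $t\in(-\eta,0]$ where this fails has measure less than $\kappa$. Hence
\[
\|u\|_{L^2(B_\rho(x_0)\times E)}\ge\tfrac12\sqrt\kappa\,(\kappa r_0\sigma)^{0.97R^2}.
\]
This gives \eqref{lower} with $M=1/(\kappa r_0)$. Indeed, for large $R$ the spare factor $(\kappa r_0\sigma)^{-0.03R^2}$ absorbs $\sqrt\kappa/2$ and the constants from the normalization.
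\end{proof}

\begin{proof}[Proof of Corollary \ref{LOcor}]
By Lemma \ref{ucp} it is enough to reach a contradiction when $u$ is nontrivial.

(i) Normalize at $\operatorname{ess\,sup}E$ and define $\kappa$ as above. There are $A_1<\infty$ and a set $E_0\subset E\cap(-\eta,0]$ of measure at least $\kappa$ on which $\|e^{a|x|^2}u(t)\|\le A_1$. Take $r=1/(C\log(1/\kappa))$, with an absolute constant $C$ so large that $r\le\eta$ and $1/(16r)\ge\log(1/\kappa r)$. If $a\ge1/(8r)$ and $t\in E_0$, the left side of \eqref{gauss} is at most
\[
A_1\sup_xe^{-a|x|^2-|x-x_0|^2/8r}=A_1e^{-R^2/(8r+1/a)}\le A_1(\kappa r)^{R^2}.
\]
This contradicts Lemma \ref{meas} as $R\to\infty$. In the original variables, $a_0=1/(8rL)$.

(ii) Every compact subset of $(-T,0]$ is covered by finitely many intervals $(t^*-\eta(T+t^*),t^*\,]$. One of them meets $E$ in a set of positive upper box dimension. After normalizing at its endpoint, we may assume that $E\subset(-\eta,0]$.

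There are $\alpha>0$ and arbitrarily small $d$ such that $E$ contains at least $d^{-3\alpha}$ points with mutual distances at least $d$. Let $m=\lfloor d^{-\alpha}\rfloor$ and $R^2=2.5m$. Some interval of length $1/m$ contains $m+1$ of these points. We write them as $t_0$ and $t_0-t_j$, with $d\le t_j\le1/m$. Lemma \ref{nodes} gives $\max_jN(t_j)\ge e^{-CR^2\log R}$. On the other hand, splitting the integral at $|x-x_0|=R/2$ gives
\[
N(t_j)\le Ce^{-cR^{2+\epsilon}}+Cd^{-n/4}e^{-mR^2/32}.
\]
These bounds are incompatible as $d\to0$.

(iii) In the same way we may assume that $E\cap(-\eta,0]$ is infinite. Any $m+1$ of its points then contradict Lemma \ref{nodes}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Choose $\delta>0$ with $4a(T+\delta)\le1$. The conditions $I^s\varphi(t)=0$ for $t\in E$ are finitely many linear conditions. So they hold for some real $\varphi\in C_0^\infty(-T-\delta/2,-T)$ with $\varphi\not\equiv0$. For $f=\varphi(t)G(x,t+T+\delta)$ we have $\I f=I^s\varphi(t)\,G(x,t+T+\delta)$. By (B), a cutoff of $\I f$ after time $0$ is a solution with $V=0$ and with the required properties. It does not vanish identically for $t<-T$, so it is nontrivial by Lemma \ref{ucp}.
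\end{proof}

\subsection{Sharpness of the logarithm}
Let $n=1$. Denote by $\mathcal F$ the set of real smooth functions on $\R\times(-\infty,4]$ which vanish for $t\le1$ and for large $|x|$. Put
\[
\Omega_R=\{x:1/2\le|x-R|\le R/10\}.
\]

\begin{lemma}[Inductive step]\label{step}
There is $\gamma_0=\gamma_0(s)>0$ with the following property. Let $f\in\mathcal F$, $j\in\mathbb N$ and $\delta>0$. For every sufficiently large $R$ there are $g,h\in\mathcal F$ such that $U=\I(f+g+h)$ satisfies:
\begin{enumerate}[\rm(a)]
\item $\|g\|_{L^2}+\|h\|_{L^2}<\delta$, $h=0$ for $t\ge2$, and $g=0$ for $x$ outside a compact subset of the interior of $\Omega_R$;
\item $U>0$ on $\Omega_R\times[3,4]$, and $\|g/U\|_{C^j(\Omega_R\times[3,4])}<\delta$;
\item $|U|<e^{-\gamma_0R^2\log R}$ for $|x-R|\le\sqrt R$ and $3\le t\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be an even integer with $\eps R^2/2\le k\le\eps R^2$, and let $r=\sqrt k$. Here $\eps=\eps(s)\le10^{-4}$ is small compared with the constants of Lemmas \ref{profile} and \ref{barrier}. We take $R$ so large that $f$ is supported in $\{|y|\le R/10\}$. Write
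\[
X=x-R,\qquad Z=\max\{|X|,1/2\},\qquad\lambda(y)=(R-y)/2 .
\]
Below, $\partial$ denotes any derivative in $(x,t)$ of order between $0$ and $j$. The constants $C_*$ may depend on $s,f,j$, but not on $R$.

\textbf{Step 1: The cancelling source.}
With $\sigma=t-\tau\in(0,3]$, define
\[
g_0(x,t)=\frac1{\Gamma(s)}\iint_{\tau<t}f(y,\tau)\,\sigma^{-1-s}G(x-y,\sigma)\,\Psi_{\lambda(y)}(X/\sigma)\,dy\,d\tau .
\]
Then $g_0\in\mathcal F$, and it is supported in $\{-6r\le X\le0\}$, where $6r\le0.06R$. Since $x-y=X+2\lambda(y)$, Lemma \ref{appell} gives
\[
\I(f+g_0)(x,t)=\frac1{\Gamma(s)}\iint_{\tau<t}f(y,\tau)\,\sigma^{s-1}G(x-y,\sigma)\,F_{\lambda(y)}(X/\sigma)\,dy\,d\tau .
\]
Let $|X|\le R/10$, so that $|x-y|\ge0.8R$. By \eqref{Fbound} and $r\sigma/Z\le6r$, the derivatives $\partial$ of both kernels are bounded by
\begin{equation}\label{ker}
C_*(R/\sigma)^{C_*}C^k\sigma^{-k}e^{-0.16R^2/\sigma}(Z/r)^k\le e^{-0.15R^2/\sigma}(Z/r)^k .
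\end{equation}
The inequality holds for small $\eps$ and large $R$, because $\sigma\le3$ and $\sigma^{-1}\le e^{1/\sigma}$. Thus
\[
|\partial g_0|+|\partial\I(f+g_0)|\le C_*e^{-R^2/20}(Z/r)^k .
\]

Let $g=\chi(X)g_0$, where $\chi$ is a fixed smooth function equal to $0$ for $|X|\le0.6$ and to $1$ for $|X|\ge1$. If $|X|\le1$, only values $\sigma\le1/r$ contribute to $g_0$. So \eqref{ker} shows that $\partial(g-g_0)$, and with it $\partial\I(g-g_0)$, is bounded by $C_*e^{-0.15rR^2}$. Here $r$ is of order $R$, while $(Z/r)^k\ge e^{-R^2\log R}$. Hence for large $R$,
\begin{equation}\label{upper}
|\partial g|+|\partial\I(f+g)|\le e^{-R^2/25}(Z/r)^k\qquad\text{for }|X|\le R/10,\quad t\le4 .
\end{equation}
On the support of $g$ we have $Z/r\le6$, so $\|g\|_{L^2}\to0$ as $R\to\infty$.

\textbf{Step 2: The dominant solution.}
Put $h_0(x,t)=e^{-R^2/100}h_k(X,t)$. For small $\eps$ we have $\|h_0\|_{L^2}\to0$ as $R\to\infty$. For $3\le t\le4$,
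\[
w:=\I h_0=e^{-R^2/100}(X/r)^kG(X,t)\,b(t).
\]
On $\Omega_R\times[3,4]$ we have $Z=|X|$. There Lemma \ref{barrier} gives
\[
w\ge e^{-R^2/50}(Z/r)^k,\qquad|\partial w|\le C_*R^{2j}w .
\]
By \eqref{upper}, $|\partial g|+|\partial\I(f+g)|\le e^{-R^2/50}w$ on this set. So $U_0=\I(f+g)+w$ satisfies $U_0\ge w/2>0$ there, and the quotient rule gives
\[
\|g/U_0\|_{C^j(\Omega_R\times[3,4])}\le C_*R^{C_*}e^{-R^2/50}.
\]
For $|X|\le\sqrt R$ and $3\le t\le4$, estimate \eqref{upper} and the formula for $w$ give
\[
|U_0|\le2(R/k)^{k/2}<e^{-\eps R^2(\log R)/5}.
\]

\textbf{Step 3: Truncation.}
We have proved (a)--(c) with $\gamma_0=\eps/5$ and with $h_0$ in place of $h$, but $h_0$ is not compactly supported. Let $h$ be a smooth cutoff of $h_0$ at a very large value of $|x|$. The difference $h-h_0$ is supported in $\{1\le t\le2\}$ and is as small as we like in $L^2$. So $\I(h-h_0)$ is as small as we like in $C^j(\R\times[3,4])$. The inequalities in (b) and (c) are strict and concern compact sets, so they persist.
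\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Start from $f_0=0$. For $j\ge1$, apply Lemma \ref{step} to $f_{j-1}$ with parameters $j$, $\delta_j\le2^{-j}$ and $R_j\ge3R_{j-1}$, and put $f_j=f_{j-1}+g_j+h^j$, where $g_j,h^j$ are the two functions it provides.

Every derivative of $\sigma^{s-1}G(z,\sigma)$ is square integrable on $\{0<\sigma\le3,\ \max(|z|,\sigma)\ge1\}$. By (a), it follows that
\[
\|\I(g_j+h^j)\|_{C^j(\{|x|\le R_j/2\}\times[3,4])}\le C_j\delta_j,
\]
with $C_j$ independent of $R_j$. We choose each $\delta_j$ before $R_j$, and so small that two things hold. First, the right side is at most $2^{-j}$. Second, the sum of all later corrections preserves the strict inequalities (b) and (c) of each stage.

Then $f_j$ converges in $L^2$ to some $f$, and $U=\I f$ is smooth on $\R\times[3,4]$. It satisfies (b) and (c) for every $j$, and in particular $U\not\equiv0$. On $\R\times[3,4]$ we have $f=\sum_jg_j$. Define $V=g_j/U$ on each of the disjoint sets $\Omega_{R_j}\times[3,4]$, and $V=0$ elsewhere. By (a) and (b), $V$ is real and smooth, it is bounded with all its derivatives, and $f=VU$ for $3\le t\le4$.

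In dimension $n$, write $x=(x_1,x')$ and let $G'$ be the heat kernel of $\R^{n-1}$, with $G'=1$ if $n=1$. Extend $f$ by zero for $t>4$. The semigroup property gives
\[
\I\big[f(x_1,t)G'(x',t)\big]=U(x_1,t)G'(x',t).
\]
By (B), a cutoff $u$ of this function after time $4$ belongs to $\HH$ and solves $H^su=V(x_1,t)u$ for $3<t<4$. Since $G'\le1$ for these times, (c) holds for $u$ whenever $|x_1-R_j|\le\sqrt{R_j}$. Finally we pass to $u(x/\sqrt T,4+t/T)$, take $x_j=\sqrt T\,R_je_1$ and $\gamma=\gamma_0/2$, and discard finitely many $j$.
\end{proof}

\end{document}
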